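\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite,hyperref}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\sD}{\slashed{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hR}{\hat R}
\newcommand{\bP}{\mathbf{\Phi}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\allowdisplaybreaks

\title{\bf The Fermionic Universal One-Loop Effective Action\\
with Gravity at Dimension Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate out heavy fermions with non-abelian scalar, pseudo-scalar, vector and axial couplings on a generic curved background. We obtain all the gravitational operators of dimension six, with and without the Levi-Civita tensor and with no weak-curvature approximation. The chiral Universal One-Loop Effective Action (UOLEA) with gravity was previously available up to dimension five and for degenerate masses. We compute the curvature operators with at most four derivatives for an arbitrary non-degenerate mass matrix and to all orders in the scalar fields. We give the six-derivative action in closed form, with the Dirac traces performed. For a single Dirac fermion it is also exact in the scalar fields, which completes dimension seven in that case. As an example, we derive the leading corrections to the gravitational Chern-Simons coupling of an axion.
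\end{abstract}

\tableofcontents

\section{Introduction}

Functional matching turns the one-loop effects of a heavy field into a formula that is computed once and then applied to any model. This is the UOLEA~\cite{UOLEA}. In flat spacetime it covers fermions with chiral couplings~\cite{Ellis}, and heat kernel methods have extended it to dimension eight and to non-degenerate spectra~\cite{Chakrabortty}. The flat action of chiral fermions is also known at four derivatives to all orders in the scalar fields~\cite{SalcedoFlat}.

Less is known in curved spacetime. The heat kernel coefficients~\cite{Gilkey,Avramidi,Vassilevich} provide the action of bosons and vector-like fermions. For chiral couplings, Larue and Quevillon~\cite{LQ} obtained the curvature operators up to dimension five with a Covariant Derivative Expansion, for a degenerate mass. Theirs is the closest work to ours. The four-derivative curvature couplings of Goldstone bosons were derived in chiral quark models in~\cite{Megias}. Heat kernel coefficients with an axial field were studied in connection with torsion and anomalies~\cite{Obukhov,Yajima}. More recently, the generic form of the operators which accompany a fermion-induced Chern-Simons coupling was discussed in~\cite{Cassem}. We are not aware of a computation of the chiral UOLEA with gravity at dimension six. Yet this is the first order at which a Higgs doublet can couple to the Weyl tensor.

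In this paper we carry out that computation. We sort the operators by their number of derivatives and treat each sector with the second order operator best suited to it. The two reductions we use are known: the doubling of flavour space~\cite{SalcedoFlat}, and the absorption of the axial field into the connection~\cite{Obukhov,Vassilevich}. The bosonic heat kernel formulae are also taken from the literature. To our knowledge, the following results are new:
\begin{itemize}
\item the curvature couplings of the scalar and axial fields at four derivatives, for any invertible complex mass matrix, Eq.~\eqref{four};
\item the six-derivative action with non-abelian vector and axial fields on any background, Eq.~\eqref{A};
\item the resulting UOLEA at dimension six, Eq.~\eqref{dim6}, and its extension to non-degenerate masses and to dimension seven under the conditions stated below that equation.
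\end{itemize}
We also correct two dimension five terms of~\cite{LQ}.

Section~\ref{sec2} fixes the notation and the power counting, and Section~\ref{sec3} states the heat kernel input. The four- and six-derivative sectors are derived in Sections~\ref{sec4} and~\ref{sec5}. They are assembled in Section~\ref{sec6}, which ends with an example. The Dirac traces are detailed in Appendix~\ref{app}.

\section{Chiral fermions in curved spacetime}
\label{sec2}

We consider $N$ Dirac fermions with the Lagrangian of~\cite{LQ},
\begin{equation}
\bar\psi\left(i\sD-m-W_0-iW_1\gamma_5-i\slashed A\gamma_5\right)\psi\, .
\end{equation}
The flavour matrices $W_0$ and $W_1$ are hermitian, $A_\mu$ is anti-hermitian, and $m$ is diagonal and positive. The derivative $D_\mu$ contains the Christoffel and spin connections and all the vector couplings, including the field called $X_\mu$ in~\cite{LQ}. The flavour part of $[D_\mu,D_\nu]$ is $F_{\mu\nu}$. We use $[\nabla_\alpha,\nabla_\beta]v^\mu=R^\mu{}_{\rho\alpha\beta}v^\rho$ and $R_{\mu\nu}=R^\lambda{}_{\mu\lambda\nu}$.

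We compute in Euclidean signature, on a manifold without boundary, with
\begin{equation}
\Gamma=-\Tr\log\left(\sD-\slashed A\gamma_5+\cM\right),\qquad
\cM=\Phi P_R+\Phi^\dagger P_L,\qquad \Phi=m+W_0+iW_1\, ,
\label{Gamma}
\end{equation}
where $P_{R,L}=(1\pm\gamma_5)/2$ and $\tr\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma=-4\epsilon_{\mu\nu\rho\sigma}$. We assume that $\Phi$ is invertible. The left- and right-handed fermions have the connections $D+A$ and $D-A$, so that the chiral covariant derivative of $\Phi$ is $D_\mu\Phi+\{A_\mu,\Phi\}$.

\subsection{Power counting}

All our statements concern the local asymptotic expansion of $\Gamma$. We count $D_\mu$ and $A_\mu$ as one derivative, curvatures as two, and $\Phi$ as none. Writing $\ell_n$ for the terms with $n$ derivatives,
\begin{equation}
\Gamma=\frac{1}{16\pi^2}\int\!\sqrt g\,\dd^4x\,(\ell_0+\ell_2+\ell_4+\dots),\qquad
S_{\rm eff}=\frac{-1}{16\pi^2}\int\!\sqrt{-g}\,\dd^4x\,(\ell_0-\ell_2+\ell_4-\ell_6+\dots).
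\label{Wick}
\end{equation}
The second expression is the action in signature $(+,-,-,-)$. Its signs come from $g_{\mu\nu}\to-g_{\mu\nu}$, and one sets $\epsilon=i\varepsilon$, with $\varepsilon$ the Lorentzian Levi-Civita tensor.

An operator of $\ell_n$ with $r$ factors of $W_{0,1}$ has dimension $n+r$. The gravitational operators of dimension six therefore come from $\ell_2$ and $\ell_4$, and from $\ell_6$ \emph{at $W_0=W_1=0$}. This splits the problem in two.

We use two standard facts~\cite{Ball,Vassilevich}. First, a change of regularisation or of $\gamma_5$ scheme adds a local polynomial of dimension at most four. We choose a scheme which preserves diffeomorphism, Lorentz and vector gauge invariance, and in which the $\epsilon$-independent part of $\Gamma$ is chirally invariant. Second, the chiral and Weyl anomalies are polynomials of dimension four. Hence $\int\!\sqrt g\,\ell_6$ is invariant under local chiral rotations and under $g\to e^{2\sigma}g$, $\Phi\to e^{-\sigma}\Phi$.

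\subsection{Notation}

Repeated indices are contracted with the metric, $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, and $\simeq$ means equality under the integral and the trace. The Weyl, traceless Ricci and Einstein tensors are $C$, $\hR$ and $G$. For two-forms, and for either pair of indices of $C$, we set $\tilde X_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}X_{\rho\sigma}$ and $X_\pm=X^\pm=\frac12(X\pm\tilde X)$. A dot or a square denotes full contraction. Keeping the order of the flavour matrices, we also write
\begin{equation}
(XYZ)=X_{\mu\nu}Y_{\nu\rho}Z_{\rho\mu},\qquad
C[X]=C_{\mu\nu\rho\sigma}X_{\mu\nu}X_{\rho\sigma},\qquad
C[T,T']=C_{\mu\nu\rho\sigma}T_{\mu\rho}T'_{\nu\sigma},
\end{equation}
and $C^3=C_{\mu\nu\alpha\beta}C_{\alpha\beta\rho\sigma}C_{\rho\sigma\mu\nu}$.

\section{Heat kernel input}
\label{sec3}

Let $\hat D$ be any connection, with curvature $\Omega_{\mu\nu}$, and let $E$ be a matrix field. The diagonal of the heat kernel of $\hat D^2+E-R/6$ has the expansion $(4\pi t)^{-2}\sum_n t^na_n$. No hermiticity is required. With $J_\nu=\hat D_\mu\Omega_{\mu\nu}$ and $\mathcal H=C^2+\hR^2-\frac1{12}R^2+\Box R$, the coefficients are~\cite{Gilkey,Avramidi}
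\begin{align}
a_1&=E,\qquad a_2=\tfrac12E^2+\tfrac16\hat D^2E+\tfrac1{12}\Omega^2+\tfrac1{180}\mathcal H,\label{a2}\\
a_3&\simeq\tfrac16E^3-\tfrac1{12}(\hat D_\mu E)^2+\tfrac1{12}E\,\Omega^2+\tfrac1{180}E\,\mathcal H-\tfrac1{60}J^2+\tfrac1{90}(\Omega\Omega\Omega)\nonumber\\
&\quad+\tfrac1{180}C[\Omega]+\tfrac1{45}\hR_{\mu\nu}\Omega_{\mu\rho}\Omega_{\nu\rho}+\tfrac1{270}R\,\Omega^2+\mathcal G\, .\label{a3}
\end{align}
The first three terms of the last line are the usual $\frac1{180}R_{\mu\nu\rho\sigma}\Omega_{\mu\nu}\Omega_{\rho\sigma}+\frac1{90}R_{\mu\nu}\Omega_{\mu\rho}\Omega_{\nu\rho}$, and
\begin{align}
\mathcal G={}&-\tfrac1{3780}R\Box R+\tfrac1{840}R_{\mu\nu}\Box R_{\mu\nu}
+\tfrac1{45360}\big(-64R_{\mu\nu}R_{\nu\rho}R_{\rho\mu}+48R_{\mu\nu}R_{\rho\sigma}R_{\mu\rho\nu\sigma}\nonumber\\
&+6R_{\mu\nu}R_{\mu\alpha\beta\gamma}R_{\nu\alpha\beta\gamma}
+17R_{\mu\nu\alpha\beta}R_{\alpha\beta\rho\sigma}R_{\rho\sigma\mu\nu}
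-28R_{\alpha\mu\beta\nu}R_{\mu\rho\nu\sigma}R_{\rho\alpha\sigma\beta}\big).
\end{align}

We also need a special case of Eq.~(4.1) of~\cite{SalcedoCurved}. Take $E=\mathrm{diag}(E_a)+\delta E$ with constant $E_a$, no gauge field, and covariantly constant curvature. At second order in $\delta E$, first order in curvature and up to four derivatives, the heat trace is
\begin{align}
\frac1{32\pi^2}\int\!\sqrt g\,\dd^4x\sum_{a,b}\int_0^1\!\dd\alpha\;&e^{t[\alpha E_a+(1-\alpha)E_b]}\,
\tr\Big[\delta E_{ab}\delta E_{ba}-zt\,D_\mu\delta E_{ab}D_\mu\delta E_{ba}\nonumber\\
&+\tfrac12z^2t^2D^2\delta E_{ab}D^2\delta E_{ba}
-\tfrac13z^2t^2R_{\mu\nu}D_\mu\delta E_{ab}D_\nu\delta E_{ba}\Big],
\label{second}
\end{align}
with $z=\alpha(1-\alpha)$, plus a term of the form $\Omega_{\mu\nu}D_\mu\delta E\,D_\nu\delta E$.

\section{Four-derivative action for an arbitrary mass matrix}
\label{sec4}

\subsection{Operator basis}
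\label{basis}

Commuting two derivatives produces a curvature. A list of curvature operators is therefore meaningful only once the form of the other operators has been fixed, which we do first.

The terms containing $\epsilon$ start at four derivatives. At that order, those without curvature are four-forms and do not involve the metric. Those linear in curvature have only two more indices, and vanish by the first Bianchi identity and the symmetry of $R_{\mu\nu}$. The only curvature operator is thus a function of $\Phi$ times $C\cdot\tilde C$.

For the other terms we double the flavour space, in the spirit of~\cite{SalcedoFlat},
\begin{equation}
\bD_\mu=\begin{pmatrix}D_\mu-A_\mu&0\\0&D_\mu+A_\mu\end{pmatrix},\qquad
\bP=\begin{pmatrix}0&\Phi^\dagger\\ \Phi&0\end{pmatrix},\qquad Y_\mu=[\bD_\mu,\bP]\, .
\end{equation}
After exchanging its two rows, $\slashed\bD+\bP$ is the direct sum of the operator in Eq.~\eqref{Gamma} and of its image under $\gamma_5\to-\gamma_5$. The $\epsilon$-independent part of $\Gamma$ is therefore one half of the action of this vector-like theory. The latter is
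\begin{equation}
\frac12\int\frac{\dd t}{t}\,\Tr e^{t(\bD^2+E-R/6)},\qquad
E=-\bP^2+\slashed Y+\tfrac12\gamma_{\mu\nu}\bF_{\mu\nu}-\tfrac1{12}R\, ,
\label{doubled}
\end{equation}
where $\bF$ is the flavour field strength of $\bD$.

We write its four-derivative terms without explicit curvature in the basis
\begin{equation}
(\bD^2\bP)^2,\quad (\bD^2\bP)Y_\mu Y_\mu,\quad Y_\mu Y_\mu Y_\nu Y_\nu,\quad Y_\mu Y_\nu Y_\mu Y_\nu,\quad
\bF_{\mu\nu}\bF_{\mu\nu},\quad \bF_{\mu\nu}Y_\mu Y_\nu,
\label{flatbasis}
\end{equation}
with arbitrary functions of $\bP$ between the factors. The same basis is used for bosons in~\cite{SalcedoCurved}. To reach it, integrate by parts until $\bF$ carries no derivative and $\bP$ at most two. Then use $\bD_\mu Y_\nu-\bD_\nu Y_\mu=[\bF_{\mu\nu},\bP]$ and, for matrix elements $a,b,c$ of $\bP$,
\begin{align}
\nabla_\mu\nabla_\nu a\,\nabla_\mu\nabla_\nu b&\simeq\Box a\,\Box b-R_{\mu\nu}\nabla_\mu a\nabla_\nu b,\label{Bochner}\\
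2\nabla_\mu\nabla_\nu a\,\nabla_\mu b\,\nabla_\nu c&\simeq\Box a\,\nabla b\cdot\nabla c-\Box b\,\nabla a\cdot\nabla c-\Box c\,\nabla a\cdot\nabla b .
\end{align}
Derivatives which act on the coefficient functions only produce terms with more factors, so the reduction terminates.

The coefficient functions in Eq.~\eqref{flatbasis} are fixed by flat spacetime. The first four follow in turn from the two-, three- and four-point vertices of $\bP$, whose momentum structures are linearly independent. The last two then follow from the vertices with gauge fields. They are therefore those of the flat action~\cite{SalcedoFlat}, reduced to this basis \emph{before} it is coupled to gravity.

By the contracted Bianchi identity, the remaining operators are of two kinds. The first is a function of $\bP$ times $\Box R$ or a quadratic curvature invariant. The second is $R_{\mu\nu}Y_\mu Y_\nu$ or $R\,Y_\mu Y_\mu$, with a coefficient depending on two eigenvalues of $\bP$.

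\subsection{Curvature operators}

The operators in which $\Phi$ is not differentiated are fixed by the first variation around a constant $\Phi$, without vector or axial fields. On this background $(\sD+\cM)(-\sD+\cM^\dagger)=\cM\cM^\dagger-\sD^2$, hence
\begin{equation}
\delta\Gamma=-\Tr\Big[\delta\cM\,\cM^\dagger\big(\cM\cM^\dagger-\sD^2\big)^{-1}\Big].
\end{equation}
This gives $\delta\ell_2=\tr[\delta\cM\cM^\dagger\log(\cM\cM^\dagger/\mu^2)\,a_1]$ and $\delta\ell_4=-\tr[\delta\cM\cM^{-1}a_2]$, with $\mu$ the renormalisation scale. For $\sD^2$, Eq.~\eqref{a2} yields $a_1=-R/12$ and the Dirac traces $\tr\gamma_5a_2=-\frac1{24}C\cdot\tilde C$ and $\tr a_2=-2\mathcal E$, where
\begin{equation}
\mathcal E=-\tfrac1{144}R^2+\tfrac1{90}R_{\mu\nu}R_{\mu\nu}+\tfrac7{720}R_{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}+\tfrac1{60}\Box R\, .
\end{equation}
Both variations integrate at once, the second one to $\ell_4\supset-\tr[a_2\log\cM]$.

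For the operators of the second kind, it suffices to take covariantly constant curvature, no gauge field, and $\bP=\mathrm{diag}(\lambda_a)+\phi$ at second order in $\phi$. In Eq.~\eqref{second} we then have
\begin{equation}
E_a=-\lambda_a^2-\tfrac1{12}R,\qquad \delta E_{ab}=-(\lambda_a+\lambda_b)\phi_{ab}+\slashed Y_{ab}\, .
\end{equation}
The term $\phi^2$ in $E$ produces no derivative of $\phi$. The cross terms between the two parts of $\delta E$ have zero Dirac trace, and so does the term with $\Omega_{\mu\nu}$ at four derivatives. Let $\Delta=\alpha\lambda_a^2+(1-\alpha)\lambda_b^2$ and $\kappa=(\lambda_a+\lambda_b)^2$. Applying Eq.~\eqref{Bochner} to $(D_\mu Y_\nu)^2$, the doubled theory gives
\begin{align}
\ell_4\supset\sum_{a,b}\int_0^1\!\dd\alpha\int_0^\infty\!\frac{\dd t}{t}\,&e^{-t\Delta}
\Big\{\big(\tfrac12\kappa z^2t^2-zt\big)\Box\phi_{ab}\Box\phi_{ba}\nonumber\\
&+\Big[\big(zt-\tfrac13\kappa z^2t^2\big)R_{\mu\nu}+\tfrac1{12}\big(\kappa zt^2-t\big)Rg_{\mu\nu}\Big]Y_{\mu,ab}Y_{\nu,ba}\Big\}.
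\end{align}
The first term belongs to Eq.~\eqref{flatbasis}. After the $t$ integral, the coefficient of $Y_{\mu,ab}Y_{\nu,ba}$ is
\begin{equation}
c_{\mu\nu}(\lambda_a,\lambda_b)=\int_0^1\!\dd\alpha\left[\frac{zR_{\mu\nu}-\frac1{12}Rg_{\mu\nu}}{\Delta}
-\frac{z(\lambda_a+\lambda_b)^2}{3\Delta^2}\Big(zR_{\mu\nu}-\tfrac14Rg_{\mu\nu}\Big)\right].
\label{c}
\end{equation}

To return to the chiral theory, we take at each point the singular value decomposition
\begin{equation}
\Phi=U_L\,\mathrm{diag}(M_i)\,U_R^\dagger,\qquad
U_L^\dagger\big(D_\mu\Phi+\{A_\mu,\Phi\}\big)U_R=s_\mu+ip_\mu\, ,
\end{equation}
with $s_\mu$ and $p_\mu$ hermitian. The eigenvalues of $\bP$ are $\pm M_i$. The matrix $s_\mu$ connects eigenvalues of equal sign and $p_\mu$ those of opposite sign. Each occurs twice, which cancels the factor one half. The curvature operators with at most four derivatives are therefore
\begin{align}
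\ell_2\supset{}&-\frac R6\sum_iM_i^2\Big(\log\frac{M_i^2}{\mu^2}-1\Big),\nonumber\\
\ell_4\supset{}&\ \mathcal E\sum_i\log\frac{M_i^2}{\mu^2}+\frac i{24}(\arg\det\Phi)\,C\cdot\tilde C\nonumber\\
&+\sum_{i,j}\Big[c_{\mu\nu}(M_i,M_j)\,s_{\mu,ij}s_{\nu,ji}+c_{\mu\nu}(M_i,-M_j)\,p_{\mu,ij}p_{\nu,ji}\Big].
\label{four}
\end{align}
This holds to all orders in $W_0$ and $W_1$, and none of the fields needs to commute with $m$. The second line is what the trace and axial anomalies lead one to expect. The third line extends the Goldstone boson couplings of~\cite{Megias} to a general $\Phi$.

\section{Six-derivative action}
\label{sec5}

\subsection{Reduction to a Laplace operator}

We now take $\Phi=m$ proportional to the identity. The operator $\mathcal P=\sD-\slashed A\gamma_5$ anticommutes with $\gamma_5$, so that
\begin{equation}
\partial_m\Gamma=-\Tr\big[(m-\mathcal P)(m^2-\mathcal P^2)^{-1}\big]=-m\,\Tr(m^2-\mathcal P^2)^{-1}.
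\end{equation}
The six-derivative terms are convergent and give $\partial_m\ell_6=-\tr a_3/m^3$. Since $\ell_6\propto m^{-2}$,
\begin{equation}
\ell_6=\frac1{2m^2}\,\tr a_3(\mathcal P^2)\, .
\label{l6a3}
\end{equation}
We have used $\mathcal P^2$ and not $\mathcal P^\dagger\mathcal P$, so the phase of the determinant is included.

The operator $\mathcal P^2$ preserves chirality. We treat the left-handed spinors, on which the antisymmetrised product of four Dirac matrices equals $\epsilon_{\mu\nu\rho\sigma}$. The right-handed contribution follows from $(A,\epsilon)\to(-A,-\epsilon)$. We have
\begin{equation}
\mathcal P^2=\gamma_\mu\gamma_\nu(D_\mu-A_\mu)(D_\nu+A_\nu)
=\sD^2+2\gamma_{\mu\nu}A_\nu D_\mu+\gamma_\mu\gamma_\nu\big[(D_\mu A_\nu)-A_\mu A_\nu\big].
\end{equation}
The open derivative is absorbed in $\hat D_\mu=D_\mu+\omega_\mu$, with $\omega_\mu=\gamma_{\mu\nu}A_\nu$. With $N_{\mu\nu}=[A_\mu,A_\nu]$, the Clifford algebra gives
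\begin{align}
\omega_\mu\omega_\mu&=-3A^2-\gamma_{\mu\nu}N_{\mu\nu},\nonumber\\
[\omega_\mu,\omega_\nu]&=-N_{\mu\nu}-2\tilde N_{\mu\nu}+\gamma_{\mu\sigma}\{A_\nu,A_\sigma\}-\gamma_{\nu\sigma}\{A_\mu,A_\sigma\}-2A^2\gamma_{\mu\nu}.
\end{align}
We add the spin curvature $\frac14R_{\mu\nu\rho\sigma}\gamma_{\rho\sigma}$ and split it into its Weyl and Ricci parts. Apart from $C$, the fields then enter $E$ and $\Omega$ only through
\begin{align}
k&=D_\mu A_\mu+2A^2-\tfrac1{12}R,\qquad B_{\mu\nu}=D_\mu A_\nu-D_\nu A_\mu,\nonumber\\
H_-&=(F+N)_-\,,\qquad H_+=(F-3N)_+\,,\nonumber\\
T_{\mu\nu}&=\text{traceless symmetric part of }\ D_\mu A_\nu-2A_\mu A_\nu-\tfrac14R_{\mu\nu}\, .
\label{blocks}
\end{align}
Indeed, with $K_{\mu\nu}=T_{\mu\nu}+\frac12B_{\mu\nu}+\frac14k\,g_{\mu\nu}$,
\begin{equation}
E=k+\tfrac12\gamma_{\mu\nu}H^-_{\mu\nu},\qquad
\Omega_{\mu\nu}=H^+_{\mu\nu}+H^-_{\mu\nu}+\tfrac14C_{\mu\nu\rho\sigma}\gamma_{\rho\sigma}+K_{\mu\sigma}\gamma_{\nu\sigma}-K_{\nu\sigma}\gamma_{\mu\sigma}.
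\label{EOmega}
\end{equation}

\subsection{Effective operators}

Let $\langle\cdot\rangle$ be the trace over left-handed spinors, normalised to $\langle1\rangle=1$. A flavour trace is understood in the rest of this Section. As derived in Appendix~\ref{app}, $\langle E\rangle=k$ and
\begin{align}
\langle E^3\rangle={}&k^3-3kH_-^2+2(H_-H_-H_-),\nonumber\\
\langle\Omega^2\rangle={}&H_+^2+H_-^2-4T^2-3k^2-2B_-^2-\tfrac14C_-^2,\nonumber\\
\langle E\,\Omega^2\rangle={}&k\langle\Omega^2\rangle+2kH_-^2-2k[H^-_{\mu\nu},B^-_{\mu\nu}]-4(H_-H_+T)-4(H_+H_-T)\nonumber\\
&-8(H_-TT)+2(H_-B_-B_-)-C[H_-],\nonumber\\
\langle(\Omega\Omega\Omega)\rangle={}&(H_+H_+H_+)+(H_-H_-H_-)+12(H_+TT)+8(TTT)-3(H_-B_-B_-)\nonumber\\
&-3k\big(k^2+B_-^2+[H^-_{\mu\nu},B^-_{\mu\nu}]-\tfrac18C_-^2\big)+\tfrac32C[B_-]+\tfrac18C_-^3,\nonumber\\
\langle C[\Omega]\rangle={}&C[H_+]+C[H_-]+C[B_-]-8C_+[T,T]+kC_-^2-\tfrac14C_-^3,\nonumber\\
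\langle\hR_{\mu\nu}\Omega_{\mu\rho}\Omega_{\nu\rho}\rangle={}&-2(\hR H_-H_+)-4(\hR B_-T)-2k\,\hR\cdot T+2C_-[\hR,T].
\label{traces}
\end{align}
The two derivative terms are sums of squares,
\begin{equation}
\langle(\hat D_\mu E)^2\rangle=u^2-3v^2-4\|U\|^2,\qquad
\langle J^2\rangle=u'^2-3v'^2-4\|U'\|^2,
\label{squares}
\end{equation}
where $\|U\|^2=\frac14U_{\lambda\mu\nu}U_{\lambda\mu\nu}-\frac13U_{\lambda\lambda\nu}U_{\rho\rho\nu}$ and
\begin{align}
u_\nu&=D_\nu k+2[A_\mu,H^-_{\mu\nu}],\nonumber\\
v_\nu&=[A_\nu,k]+\tfrac23D_\mu H^-_{\mu\nu}+\tfrac43\{A_\mu,H^-_{\mu\nu}\},\nonumber\\
U_{\lambda\mu\nu}&=D_\lambda H^-_{\mu\nu}-\{A_\lambda,H^-_{\mu\nu}\},\nonumber\\
u'_\nu&=2D_\mu H^-_{\mu\nu}+3[A_\nu,k]-4[A_\mu,B^-_{\mu\nu}],\nonumber\\
v'_\nu&=D_\nu k-2\{A_\nu,k\}+\tfrac43D_\mu B^-_{\mu\nu}-\tfrac23[A_\mu,H^-_{\mu\nu}],\nonumber\\
U'_{\lambda\mu\nu}&=D_\lambda B^-_{\mu\nu}-3\{A_\lambda,B^-_{\mu\nu}\}-2[A_\lambda,H^-_{\mu\nu}]-(\nabla_\rho+2A_\rho)C^-_{\rho\lambda\mu\nu}.
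\label{uvU}
\end{align}
Inserting Eqs.~\eqref{traces} and \eqref{squares} in Eq.~\eqref{a3} gives the six-derivative action,
\begin{equation}
\ell_6=\frac1{m^2}\,\tr\big(\cA+\bar\cA\big),\qquad \bar\cA=\cA\big|_{A\to-A,\ \epsilon\to-\epsilon}\, ,
\label{l6}
\end{equation}
with
\begin{align}
\cA={}&-\tfrac1{12}u^2+\tfrac14v^2+\tfrac13\|U\|^2-\tfrac1{60}u'^2+\tfrac1{20}v'^2+\tfrac1{15}\|U'\|^2\nonumber\\
&+k\Big(-\tfrac7{60}k^2-\tfrac14H_-^2+\tfrac1{12}H_+^2-\tfrac13T^2-\tfrac15B_-^2-\tfrac15[H^-_{\mu\nu},B^-_{\mu\nu}]\Big)\nonumber\\
&+\tfrac{31}{90}(H_-H_-H_-)+\tfrac1{90}(H_+H_+H_+)+\tfrac2{15}(H_-B_-B_-)+\tfrac4{45}(TTT)\nonumber\\
&-\tfrac13(H_-H_+T)-\tfrac13(H_+H_-T)-\tfrac23(H_-TT)+\tfrac2{15}(H_+TT)\nonumber\\
&-\tfrac7{90}C[H_-]+\tfrac1{180}C[H_+]+\tfrac1{45}C[B_-]-\tfrac2{45}C_+[T,T]+\tfrac2{45}C_-[\hR,T]\nonumber\\
&-\tfrac2{45}\Big((\hR H_-H_+)+2(\hR B_-T)+k\,\hR\cdot T\Big)\nonumber\\
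&+\tfrac1{270}R\Big(H_+^2+H_-^2-4T^2-3k^2-2B_-^2-\tfrac14C_-^2\Big)\nonumber\\
&+\tfrac1{180}k\Big(C\cdot\tilde C+\hR^2-\tfrac1{12}R^2+\Box R\Big)+\mathcal G\, .
\label{A}
\end{align}
The sum $\cA+\bar\cA$ retains the terms even in $A$ without $\epsilon$, and the terms odd in $A$ with one $\epsilon$. Eq.~\eqref{A} includes the operators which survive in flat spacetime, so it leaves no ordering ambiguity.

To display the gravitational operators, we substitute $k=k_0-R/12$ and $T=T_0-\hR/4$, and call $U'_0$ the tensor $U'$ without its Weyl term. The terms $k_0\Box R$ cancel, since $-\frac1{72}+\frac1{120}+\frac1{180}=0$. After integrating by parts, the terms with one explicit curvature are
\begin{align}
\cA\supset{}&R\Big(-\tfrac{11}{720}k_0^2-\tfrac1{15}k_0A^2+\tfrac7{540}T_0^2+\tfrac{53}{2160}H_-^2-\tfrac7{2160}H_+^2+\tfrac1{108}B_-^2\nonumber\\
&\qquad+\tfrac2{45}A_\nu D_\mu B^-_{\mu\nu}+\tfrac1{45}N\cdot H_-\Big)\nonumber\\
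&+\tfrac{11}{90}k_0\hR\cdot T_0+\tfrac{11}{90}(\hR H_-H_+)-\tfrac1{15}(\hR T_0T_0)-\tfrac4{45}(\hR B_-T_0)\nonumber\\
&-\tfrac7{90}C[H_-]+\tfrac1{180}C[H_+]+\tfrac1{45}C[B_-]-\tfrac2{45}C_+[T_0,T_0]
-\tfrac1{30}U'_{0\,\lambda\mu\nu}(\nabla_\rho+2A_\rho)C^-_{\rho\lambda\mu\nu}.
\end{align}
The couplings of the axial field to two explicit curvatures are
\begin{align}
\tfrac12(\cA+\bar\cA)\supset{}&A^2\Big(\tfrac1{288}R^2+\tfrac1{120}C^2\Big)
+A_\mu A_\nu\Big(\tfrac1{180}R\hR_{\mu\nu}-\tfrac1{30}\hR_{\mu\rho}\hR_{\rho\nu}-\tfrac1{15}C_{\mu\rho\nu\sigma}\hR_{\rho\sigma}\Big)\nonumber\\
&+\tfrac1{180}(D_\mu A_\mu)\,C\cdot\tilde C-\tfrac1{90}\tilde C_{\mu\rho\nu\sigma}\hR_{\rho\sigma}D_\mu A_\nu
-\tfrac1{30}A_\rho\tilde C_{\rho\lambda\mu\nu}\nabla_\sigma C_{\sigma\lambda\mu\nu}.
\end{align}

\subsection{Resummation of the scalar fields}

Suppose that $\Phi=\rho\,\xi^2$, with $\rho(x)$ a positive number and $\xi(x)$ unitary. The rotation $\psi_R\to\xi\psi_R$, $\psi_L\to\xi^\dagger\psi_L$, followed by a Weyl transformation, brings $\Phi$ to the constant $m$. Neither transformation is anomalous at six derivatives. Hence $\sqrt g\,\ell_6$ follows from Eq.~\eqref{l6} by the substitution
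\begin{equation}
g_{\mu\nu}\to\frac{\rho^2}{m^2}\,g_{\mu\nu},\qquad
D_\mu\pm A_\mu\to\xi^{\mp1}(D_\mu\pm A_\mu)\,\xi^{\pm1}.
\label{resum}
\end{equation}
For $N=1$ every non-vanishing $\Phi$ is locally of this form. The six-derivative action of a Dirac fermion is thus determined to all orders in $W_0$ and $W_1$.

\subsection{Checks}

For $A=0$ and abelian $F$, we use $(D_\lambda F_{\mu\nu})^2\simeq2(D_\mu F_{\mu\nu})^2+C[F]-\frac13RF^2$. The terms of $\frac12(\cA+\bar\cA)$ quadratic in $F$ become
\begin{equation}
\tfrac1{360}\Big(5RF^2-26R_{\mu\nu}F_{\mu\rho}F_{\nu\rho}+2R_{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}+24(D_\mu F_{\mu\nu})^2\Big),
\end{equation}
which is the Drummond-Hathrell action~\cite{DH}.

On the unit four-sphere with $A=F=0$, we have $k=-1$ and $\mathcal G=-8/315$, so that $\cA=31/1260$. The heat trace then contains $31t/1890$. The eigenvalues $n^2$ of $-\sD^2$ have multiplicity $\frac43n(n^2-1)$ and give $\frac43[\zeta(-3)-\zeta(-5)]\,t$, which is the same.

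To test the non-abelian axial terms, take flat space, no vector field, and $A_\mu=\delta_{\mu1}a(x_1)$. Eq.~\eqref{A} gives
\begin{equation}
\tfrac12(\cA+\bar\cA)\simeq-\tfrac1{30}\ddot a^2+\tfrac13\big(a^2\dot a^2+a\dot a\,a\dot a\big).
\label{check1d}
\end{equation}
The same quantity can be computed from the different operator of Eq.~\eqref{doubled}, for which $\bF=0$. With $y=Y_1/m$ and a prime for $[\bD_1,\cdot\,]$, the flat heat kernel gives one half of the doubled flavour trace of
$\frac1{120}y''^2-\frac1{20}y^2y'^2-\frac1{30}(yy')^2+\frac1{120}y^6$. Expanding in $a$ reproduces Eq.~\eqref{check1d}, including the cancellation of $a^6$.

\section{Fermionic UOLEA with gravity at dimension six}
\label{sec6}

\subsection{Expansion in the inverse mass}

We now expand Eq.~\eqref{four} around a degenerate mass. The operators in which $\Phi$ is not differentiated follow from the Taylor series of $\tr\Phi^\dagger\Phi\log\Phi^\dagger\Phi$ and $\tr\log\Phi$. For the others we write $\Phi=e^{i\pi}Me^{i\pi}$ with $M$ and $\pi$ hermitian. Then $M=m+W_0+\dots$ and $\pi=W_1/(2m)-\{W_0,W_1\}/(4m^2)+\dots$. Rotating $\pi$ away, we find to the required order
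\begin{equation}
s_\mu=D_\mu W_0,\qquad p_\mu=-i\{A'_\mu,M\},\qquad A'_\mu=A_\mu+iD_\mu\pi-\tfrac12[\pi,[\pi,A_\mu]].
\end{equation}
With $\bar M=(M_i+M_j)/2$ and $\delta=(M_i-M_j)/(M_i+M_j)$, Eq.~\eqref{c} gives
\begin{align}
\bar M^2c_{\mu\nu}(M_i,M_j)&=\tfrac{11}{90}R_{\mu\nu}-\tfrac1{36}Rg_{\mu\nu}+\mathcal O(\delta^2),\nonumber\\
\bar M^2c_{\mu\nu}(M_i,-M_j)&=\tfrac16G_{\mu\nu}-\delta^2\big(\tfrac7{90}R_{\mu\nu}-\tfrac1{36}Rg_{\mu\nu}\big)+\mathcal O(\delta^4).
\end{align}
In particular, the term in $G_{\mu\nu}$ is exactly $-\frac23G_{\mu\nu}\tr A'_\mu A'_\nu$.

We return to Lorentzian signature with Eq.~\eqref{Wick} and write $\tilde C=i\,{}^*C$. The non-renormalisable gravitational operators up to dimension six are
\begin{align}
S_{\rm eff}\supset\frac{-1}{16\pi^2}\int&\sqrt{-g}\,\dd^4x\;\tr\bigg\{
\frac1m\Big[2\mathcal E\,W_0-\tfrac1{24}W_1\,C\cdot{}^*C+R\big(\tfrac19W_0^3+\tfrac13W_0W_1^2\big)
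-\tfrac{2i}3G^{\mu\nu}A_\mu D_\nu W_1\Big]\nonumber\\
+\frac1{m^2}\Big[&\ \mathcal E\,(W_1^2-W_0^2)+\tfrac1{24}W_0W_1\,C\cdot{}^*C
+R\big(\tfrac1{12}W_1^4-\tfrac1{36}W_0^4-\tfrac16W_0W_1W_0W_1\big)\nonumber\\
&+\big(\tfrac{11}{90}R^{\mu\nu}-\tfrac1{36}Rg^{\mu\nu}\big)D_\mu W_0D_\nu W_0
-\big(\tfrac7{90}R^{\mu\nu}-\tfrac1{36}Rg^{\mu\nu}\big)[W_0,A_\mu][W_0,A_\nu]\nonumber\\
&+\tfrac16G^{\mu\nu}\Big(D_\mu W_1D_\nu W_1-[W_1,A_\mu][W_1,A_\nu]+2iA_\mu D_\nu\{W_0,W_1\}\Big)\nonumber\\
&-\cA-\bar\cA\ \Big]\bigg\}.
\label{dim6}
\end{align}
The only operators of dimension five and six not displayed are the flat ones with at most four derivatives, minimally coupled as specified in Section~\ref{basis}. The result does not depend on the regularisation or on the scheme for $\gamma_5$.

\paragraph{Non-degenerate masses.}
Eq.~\eqref{four} can be expanded around any $m$. If the vector and axial fields commute with $m$, the Dirac operator at $W_{0,1}=0$ is block diagonal, and $\ell_6$ is the sum of Eq.~\eqref{l6} over the blocks. Dimension six is then complete for arbitrary masses and arbitrary off-diagonal $W_{0,1}$. This covers heavy multiplets of different masses coupled to the Higgs doublet in the unbroken phase. We have not computed the six-derivative terms for vector or axial fields that connect different masses.

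\paragraph{Dimension seven.}
An operator of dimension seven has at most six derivatives. For $N=1$, Eqs.~\eqref{four}, \eqref{l6} and \eqref{resum} therefore give all the gravitational ones. For $N>1$ degenerate flavours they give all of them except the six-derivative terms linear in the traceless part of $W_0$, which we have not evaluated.

\paragraph{Comparison at dimension five.}
The first line of Eq.~\eqref{dim6} agrees with~\cite{LQ} for the terms quadratic in curvature, for $RW_0^3$ and $RW_0W_1^2$, and for the terms with $X_\mu$, which follow from $D_\mu\to D_\mu+i[X_\mu,\cdot\,]$. The coefficient of $R^{\mu\nu}W_0A_\mu A_\nu$ depends on the ordering of derivatives in the flat operators, which are not displayed in~\cite{LQ}, so we do not compare it.

Two differences remain. We find $\frac1{30}W_0\Box R$ instead of $\frac13W_0\Box R$. Our value is the one obtained by shifting $m\to m+W_0$ in the term $\frac1{60}\log(m^2/\mu^2)\Box R$. In addition, the terms of~\cite{LQ} bilinear in $W_1$ and $A$ exceed ours by $-\frac{2i}3W_1A^\mu\nabla_\mu R$. This term cannot be present. A constant singlet $W_1$ is removed at first order by a global chiral rotation, so it can only multiply a total derivative.

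\subsection{An example: axion couplings to gravity}

Consider one neutral fermion of mass $\Phi=me^{i\theta}$. By Eq.~\eqref{resum} we set $A_\mu=\frac i2\partial_\mu\theta$, so that $B=H_\pm=0$. For brevity we drop the operators that contain $R_{\mu\nu}$ or $\Box\theta$. Then $k=2A^2$, and $S_{\mu\nu}=\nabla_\mu A_\nu$ is symmetric and traceless.

In Eq.~\eqref{A}, the terms of sixth order in $A$ cancel, since $\frac{16}5-\frac{14}{15}-2-\frac4{15}=0$. Those of fifth order contain no $\epsilon$ and drop out of $\cA+\bar\cA$. Those of fourth order are $-\frac4{15}[(\nabla A^2)^2+2A^2S^2]$, a total derivative because $\Box A^2=2S^2$. For the rest, integration by parts gives
\begin{equation}
C_+[S,S]\simeq\tfrac18A^2C_+^2,\qquad (SSS)\simeq-C_{\mu\nu\rho\sigma}S_{\mu\rho}A_\nu A_\sigma\, ,
\end{equation}
and in four dimensions $\mathcal G$ reduces to $C^3/15120$. Hence
\begin{equation}
\cA\supset\big(\tfrac1{90}-\tfrac1{180}\big)A^2C_+^2+\big(\tfrac1{60}-\tfrac1{90}\big)A^2C_-^2
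+\tfrac4{45}(2C_+-C)_{\mu\nu\rho\sigma}S_{\mu\rho}A_\nu A_\sigma+\tfrac1{15120}C^3.
\end{equation}
This expression is invariant under $(A,\epsilon)\to(-A,-\epsilon)$, which is a further check. Indeed, the two chiral blocks of $\mathcal P^2$ share their non-zero spectrum~\cite{MS}, so that $\cA\simeq\bar\cA$, although this is not manifest in Eq.~\eqref{A}.

The curvature operators with four and six derivatives generated for the axion, together with the known term in $C^3$, are
\begin{align}
S_{\rm eff}\supset\frac1{16\pi^2}\int\!\sqrt{-g}\,\dd^4x\,\bigg\{&\frac{\theta}{24}\,C\cdot{}^*C
+\frac1{m^2}\Big[\frac{C^3}{7560}-\frac{(\partial\theta)^2C^2}{360}\nonumber\\
&+\frac1{45}\,{}^*C^{\mu\nu\rho\sigma}\,\nabla_\mu\nabla_\rho\theta\,\partial_\nu\theta\,\partial_\sigma\theta\Big]\bigg\}.
\end{align}
The first term is the Chern-Simons coupling. The last two are its leading axion-dependent corrections, and their coefficients are fixed by the fermion mass alone.

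\section{Conclusion}

We have obtained the gravitational operators of dimension six generated by heavy fermions with general scalar, pseudo-scalar, vector and axial couplings. They are collected in Eqs.~\eqref{A} and \eqref{dim6}. Sorting the operators by their number of derivatives also gave more than a fixed order in $1/m$. Up to four derivatives, Eq.~\eqref{four} holds for any invertible mass matrix and to all orders in the scalar fields. For one Dirac fermion, Eq.~\eqref{resum} extends this to six derivatives.

These formulae apply directly to the matching of heavy fermions onto gravitational effective theories of Higgs fields, axions and axial torsion. What remains open at six derivatives is the dependence on a general non-degenerate $\Phi$. Loops with both heavy and light fields are also outside the scope of this work.

\appendix
\section{Dirac traces}
\label{app}

\subsection*{Components}

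We treat two-index tensors as $4\times4$ matrices. Let $\eta^i$ and $\bar\eta^a$, with $i,a=1,2,3$, be anti-self-dual and self-dual 't~Hooft matrices~\cite{tHooft}. We choose their signs such that $\eta^i\eta^j=-\delta_{ij}+\epsilon_{ijl}\eta^l$, and likewise for $\bar\eta^a$. The two sets commute, and $\eta^i\bar\eta^a$ is symmetric and traceless. On left-handed spinors $\gamma_{\mu\nu}=\eta^i_{\mu\nu}q_i$, where the $q_i$ obey the same algebra. The sign in that algebra is fixed by $\gamma_{\mu\rho}\gamma_{\rho\nu}=3g_{\mu\nu}+2\gamma_{\mu\nu}$. Thus $\langle q_iq_j\rangle=-\delta_{ij}$ and $\langle q_iq_jq_l\rangle=-\epsilon_{ijl}$. We expand
\begin{gather}
H_-=h_i\eta^i,\quad H_+=\bar h_a\bar\eta^a,\quad B_-=b_i\eta^i,\quad T=t_{ia}\eta^i\bar\eta^a,\quad \hR=r_{ia}\eta^i\bar\eta^a,\nonumber\\
C_-=w_{ij}\,\eta^i\otimes\eta^j,\qquad C_+=\bar w_{ab}\,\bar\eta^a\otimes\bar\eta^b,
\end{gather}
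with $w$ and $\bar w$ symmetric and traceless. The terms with $K$ in Eq.~\eqref{EOmega} equal $-\big(\{T,\eta^i\}+\frac12k\eta^i+\frac12[B,\eta^i]\big)q_i$. Therefore
\begin{equation}
E=k+2h_iq_i,\qquad \Omega=\bar\eta^a(\bar h_a+2t_{ia}q_i)+\eta^j(h_j+L_{ij}q_i),\qquad
L_{ij}=w_{ij}-\tfrac12k\delta_{ij}-\epsilon_{ijl}b_l .
\end{equation}

\subsection*{Algebraic terms}

Under the flavour trace, the quaternion algebra gives
\begin{align}
\langle E^3\rangle={}&k^3-12kh_ih_i-8\epsilon_{ijl}h_ih_jh_l,\nonumber\\
\langle\Omega^2\rangle={}&4(\bar h_a\bar h_a+h_ih_i-4t_{ia}t_{ia}-L_{ij}L_{ij}),\nonumber\\
\langle(E-k)\Omega^2\rangle={}&-8h_l\big(2\{\bar h_a,t_{la}\}+4\epsilon_{lij}t_{ia}t_{ja}+\{h_j,L_{lj}\}+\epsilon_{lii'}L_{ij}L_{i'j}\big),\nonumber\\
\langle(\Omega\Omega\Omega)\rangle={}&-4\epsilon_{abc}\big(\bar h_a\bar h_b\bar h_c-12\bar h_at_{ib}t_{ic}-8\epsilon_{ijl}t_{ia}t_{jb}t_{lc}\big)\nonumber\\
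&-4\epsilon_{jj'j''}\big(h_jh_{j'}h_{j''}-3h_jL_{ij'}L_{ij''}-\epsilon_{ii'i''}L_{ij}L_{i'j'}L_{i''j''}\big),\nonumber\\
\langle C[\Omega]\rangle={}&16\bar w_{ab}(\bar h_a\bar h_b-4t_{ia}t_{ib})+16w_{jj'}(h_jh_{j'}-L_{ij}L_{ij'}),\nonumber\\
\langle\hR_{\mu\nu}\Omega_{\mu\rho}\Omega_{\nu\rho}\rangle={}&-8r_{ja}(\bar h_ah_j-2t_{ia}L_{ij}).
\end{align}
With $w_n$ the trace of the $n$-th power of $w$, the products of $L$ are
\begin{align}
L_{ij}L_{ij}&=w_2+\tfrac34k^2+2b_ib_i,\nonumber\\
w_{jj'}L_{ij}L_{ij'}&=w_3-kw_2-w_{ij}b_ib_j,\nonumber\\
\epsilon_{lii'}L_{ij}L_{i'j}&=\epsilon_{lij}b_ib_j+[b_l,k],\nonumber\\
\epsilon_{ljj'}L_{ij}L_{ij'}&=\epsilon_{lij}b_ib_j-[b_l,k],\nonumber\\
\epsilon_{ii'i''}\epsilon_{jj'j''}L_{ij}L_{i'j'}L_{i''j''}&\simeq2w_3+\tfrac32kw_2-\tfrac34k^3+6w_{ij}b_ib_j-3kb_ib_i .
\end{align}
The last expression is a totally symmetric trilinear form, so it can be read from $6\det L$ for commuting entries. We convert back to tensors with
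\begin{gather}
H_-^2=4h_ih_i,\qquad T^2=4t_{ia}t_{ia},\qquad C_-^2=16w_2,\qquad C_-^3=64w_3,\nonumber\\
(H_-B_-B_-)=-4\epsilon_{ijl}h_ib_jb_l,\qquad (H_-H_+T)=4h_i\bar h_at_{ia},\qquad (H_-TT)=4\epsilon_{lij}h_lt_{ia}t_{ja},\nonumber\\
(TTT)=4\epsilon_{ijl}\epsilon_{abc}t_{ia}t_{jb}t_{lc},\qquad C[H_-]=16w_{ij}h_ih_j,\qquad C_+[T,T]=8\bar w_{ab}t_{ia}t_{ib}.
\end{gather}
These relations remain valid if a tensor is replaced by another of the same type, or if the two dualities are exchanged. They yield Eq.~\eqref{traces}.

\subsection*{Derivative terms}

We write vectors as columns, so that $\omega=\eta^iA\,q_i$. The Bianchi identity $\hat D_\mu\tilde\Omega_{\mu\nu}=0$ gives $J_\nu=2\hat D_\mu\Omega^-_{\mu\nu}$, that is $J=-2\eta^j\hat D(h_j+L_{ij}q_i)$. This removes $T$ and $H_+$ from the derivative terms. We then use
\begin{equation}
[Aq_i,Xq_j]=-\delta_{ij}[A,X]+\epsilon_{ijl}\{A,X\}q_l,\qquad \eta^j\eta^iL_{ij}=\tfrac32k+2b_l\eta^l .
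\end{equation}
The result is $\hat DE=u+V_nq_n$ and $J=u'+V'_nq_n$, with $u$ and $u'$ as in Eq.~\eqref{uvU} and
\begin{align}
V_n={}&2Dh_n+\eta^n[A,k]+2\epsilon_{njl}\eta^j\{A,h_l\},\nonumber\\
V'_n={}&\eta^n\big(Dk-2\{A,k\}\big)+4\{A,b_n\}+2[A,h_n]\nonumber\\
&+2\epsilon_{njl}\eta^j\big(Db_l-\{A,b_l\}-[A,h_l]\big)-2\eta^j(\nabla+2A)w_{nj}.
\end{align}

Any triplet of vectors splits orthogonally as $Z_n=\eta^nx+Z_n^\perp$, with $\eta^nZ_n^\perp=0$. In terms of $Z_{\lambda\mu\nu}=Z_{n,\lambda}\eta^n_{\mu\nu}$,
\begin{equation}
x_\nu=\tfrac13Z_{\mu\mu\nu},\qquad Z_n^\perp\cdot Z_n^\perp=\|Z\|^2,\qquad Z_n\cdot Z_n=3x^2+\|Z\|^2 .
\end{equation}
The map $Z_n\mapsto\epsilon_{njl}\eta^jZ_l$ has eigenvalue $2$ on the first part and $-1$ on the second. The term with $w_{nj}$ lies entirely in the second part. It follows that $V_n=\eta^nv+2U_n^\perp$ and $V'_n=\eta^nv'-2U_n'^\perp$, with $v$, $v'$, $U$ and $U'$ as in Eq.~\eqref{uvU}. Since $\langle q_nq_l\rangle=-\delta_{nl}$, this proves Eq.~\eqref{squares}.

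\end{document}
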